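\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\T}{\mathbb T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sg}{\mathsf g}
\newcommand{\sr}{\mathsf r}
\newcommand{\sd}{\mathsf d}

\title[Kac's walk with an arbitrary angular law]
{Villani's conjecture for Kac's walk with an arbitrary law of collision angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
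We study the entropy production constant $\Gamma_N$ of Kac's walk when
the collision angle has an arbitrary even law $\rho$. We prove that
$(N-1)\Gamma_N\to2d(\rho)$, where $d(\rho)$ is the lower information
dimension of $\rho$. Under a mild condition on the dyadic entropies of
$\rho$, the equality $\Gamma_N=2d(\rho)/(N-1)$ holds for all large $N$.
This covers the Cantor measure and every angular density of finite
entropy. For $N\ge3$, the constant is positive if and only if
$d(\rho)>0$. The same condition characterizes the laws for which
Cercignani's inequality with super-hard collision rates holds uniformly
in $N$. The lower bound combines Bourgain--Gamburd flattening, a sharp
entropy inequality for eight particles, and a weighted factorization of
entropy.
\end{abstract}

\maketitle

\section{Introduction}

Kac \cite{Kac} modelled a spatially homogeneous gas by $N$ scalar
velocities on the sphere $\mathbb S_N=\{v\in\mathbb R^N:|v|^2=N\}$,
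changed by random binary collisions. A collision of particles $i$ and
$j$ applies the rotation $R_{ij,\theta}$ by an angle $\theta$ in the
$(i,j)$-plane. The law $\rho$ of the angle plays the role of the
scattering cross section. Throughout this paper $\rho$ is any
probability measure on $\T=\mathbb R/2\pi\mathbb Z$ that is even, that
is, invariant under $\theta\mapsto-\theta$. Set
$$
 Q_{ij}F(v)=\int_\T F(R_{ij,\theta}v)\,d\rho(\theta),\qquad
 Q_N=\binom N2^{-1}\sum_{i<j}Q_{ij},\qquad \mathcal L_N=N(Q_N-I).
$$
Kac's walk is the jump process generated by $\mathcal L_N$. It is
reversible for the uniform probability measure $\sigma$ on
$\mathbb S_N$, and its Dirichlet form is
$$
 \mathcal D_N=\frac2{N-1}\,\cE,\qquad \cE=\sum_{i<j}\cE_{ij},\qquad
 \cE_{ij}(f,g)=\int f\,(g-Q_{ij}g)\,d\sigma .
$$

Relaxation in $L^2(\sigma)$ is governed by the spectral gap $\Delta_N$
of $\mathcal L_N$. For uniform angles, Janvresse \cite{Jan} confirmed
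Kac's conjecture that $\inf_N\Delta_N>0$. Carlen, Carvalho and Loss
\cite{CCL} and Maslen \cite{Mas} found the value
\begin{equation}\label{eq-gap}
 \Delta_N=\frac{N+2}{2(N-1)}\qquad(\rho\text{ uniform}),
\end{equation}
and \cite{CCL} also treats non-uniform angular densities.

The quantity relevant to Boltzmann's $H$-theorem is the entropy
$H_N(F)=\int F\log F\,d\sigma$ of a probability density $F$. The
entropy production constant
$$
 \Gamma_N=\inf\left\{\frac{\mathcal D_N(F,\log F)}{H_N(F)}:
 0<H_N(F)<\infty\right\}
$$
is the largest number for which
$H_N(e^{t\mathcal L_N}F)\le e^{-\Gamma_Nt}H_N(F)$ always holds. Let
$\Gamma_N^{\rm sym}$ be the infimum over densities invariant under
permutations and sign changes of the coordinates. For uniform angles,
Villani \cite[Section 6]{Vil} proved that $\Gamma_N\ge2/(N-1)$ and
conjectured that the order $1/N$ is right; see also
\cite[Section 1.4]{CCLLV}. After upper bounds by Carlen, Carvalho,
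Le Roux, Loss and Villani \cite{CCLLV} and by Einav \cite{Ein}, the
conjecture was proved by Gao, Wang and Xia \cite{GWX}, who showed that
\begin{equation}\label{eq-GWX}
 \Gamma_N=\Gamma_N^{\rm sym}=\frac2{N-1}\qquad(\rho\text{ uniform}).
\end{equation}
The known proofs of the lower bound use that $Q_{ij}$ is a conditional
expectation, which it is not for a general law. If $\rho$ has a density
bounded above and below, comparison with \eqref{eq-GWX} gives the order
of $\Gamma_N$ but not the constant. We know of no earlier lower bound
for singular laws.

In this paper we answer Villani's question for every $\rho$. Divide
$\T$ into $2^n$ equal arcs $I$ and put
$$
 h_n(\rho)=\sum_I\rho(I)\log\frac1{\rho(I)},\qquad
 d(\rho)=\liminf_{n\to\infty}\frac{h_n(\rho)}{n\log2}\in[0,1].
$$
The number $d(\rho)$ is the lower information dimension of R\'enyi
\cite{Ren}. It equals $1$ for absolutely continuous laws and $0$ for
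purely atomic laws.

\begin{theorem}\label{thm-main}
Let $\rho$ be an even probability measure on $\T$.
\begin{enumerate}
\item[(i)] For all $N\ge2$ we have
$\Gamma_N\le\Gamma_N^{\rm sym}\le2d(\rho)/(N-1)$, and
$$
 \lim_{N\to\infty}(N-1)\Gamma_N=2d(\rho).
$$
\item[(ii)] For each $N\ge3$, $\Gamma_N>0$ if and only if $d(\rho)>0$.
\item[(iii)] If $h_n(\rho)\ge d(\rho)\,n\log2-O(1)$, then for all
sufficiently large $N$,
$$
 \Gamma_N=\Gamma_N^{\rm sym}=\frac{2d(\rho)}{N-1}.
$$
Conversely, if this equality holds for one $N$, then
$h_n(\rho)\ge d(\rho)\,n\log2-O(\log n)$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $d\rho=\varrho\,d\theta/2\pi$ and $\varrho\log\varrho$ is integrable,
Jensen's inequality gives $h_n(\rho)\ge n\log2-O(1)$. So for large $N$
the value $2/(N-1)$ is shared by all densities of finite entropy, even
those supported on very small angles. Part (iii) also covers every
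Ahlfors regular law. For the middle-thirds Cantor measure on $[-1,1]$ it
gives
$$
 \Gamma_N=\frac{\log2}{\log3}\cdot\frac2{N-1}\qquad\text{for all large }N.
$$
The threshold for $N$ depends on $\rho$, and we do not make it explicit.
\end{remark}

Villani \cite{Vil} also showed, for uniform angles, that Cercignani's
linear inequality holds uniformly in $N$ once the rate of the pair
$(i,j)$ is multiplied by $1+v_i^2+v_j^2$; see \cite{CCE} for further
results in this direction. Let $\widetilde\Gamma_N$ be the entropy
production constant for these super-hard rates and the angular law
$\rho$.

\begin{theorem}\label{thm-hard}
We have $\inf_{N\ge3}\widetilde\Gamma_N>0$ if and only if $d(\rho)>0$.
\end{theorem}

The theorems rest on three propositions. The first is an upper bound at
fixed $N$.

\begin{proposition}\label{prop-upper}
For each $N\ge2$ there is $C<\infty$ such that
$$
 (N-1)\,\Gamma_N^{\rm sym}\,n\log2\le2h_n(\rho)+C\log n
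 \qquad\text{for all }n\ge2.
$$
\end{proposition}

The second is qualitative and concerns three particles.

\begin{proposition}\label{prop-three}
If $d(\rho)>0$, then $\Delta_3>0$ and $\Gamma_3>0$.
\end{proposition}

The third turns this qualitative statement into a sharp one.

\begin{proposition}\label{prop-lower}
Suppose that $0<s\le1$ and
\begin{equation}\label{eq-hyp}
 \inf_{n\ge0}\,\bigl(h_n(\rho)-sn\log2\bigr)>-\infty .
\end{equation}
Then $\Gamma_N\ge2s/(N-1)$ for all sufficiently large $N$.
\end{proposition}

\begin{remark}
The dimension enters through the states used in \cite{GWX}, in which one
particle has almost all the energy. If the other velocities have size
$2^{-n}$, the entropy is about $(N-1)n\log2$. The fast particle collides
at rate $2$. Each such collision records the angle to precision
$2^{-n}$, and so lowers the entropy by about $h_n(\rho)$.

The main task is to show that no other state does better. For a fractal
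law this includes a sum--product statement: no density on $S^2$ can be
concentrated and also almost invariant under collisions about two axes.
Here we use the flattening method of Bourgain and Gamburd \cite{BG}, in
the form proved by Benoist and de Saxc\'e \cite{BdS}; see \cite{LdS} for
its use with fractal measures. We combine it with entropy between
scales, a device familiar from \cite{Hoc}. The constant obtained in this
way is poor, but in the final estimate it multiplies only terms that are
small or have room to spare.
\end{remark}

Section~\ref{sec-upper} proves Proposition~\ref{prop-upper}.
Section~\ref{sec-defect} shows how to remove an additive defect from an
entropy inequality without changing its constant.
Section~\ref{sec-three} proves Proposition~\ref{prop-three}, and
Section~\ref{sec-block} gives the sharp inequality for eight particles.
Proposition~\ref{prop-lower} and the theorems are proved in
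Section~\ref{sec-lower}.

We use the following notation. The radius of the sphere plays no role,
so from now on all spheres have radius one. Integrals without a measure
are taken against $\sigma$, and
$\Ent f=\int f\log f-(\int f)\log\int f$. Let $\cF$ be the class of
positive functions bounded away from $0$ and $\infty$. Truncation
decreases $\cE(f,\log f)$, so lower bounds on $\Gamma_N$ need only be
proved on $\cF$. For $S\subseteq\{1,\dots,N\}$, let
$x_S=\sum_{i\in S}v_i^2$ be the fraction of the energy carried by $S$,
and let $E_S$ be the average over the rotations $SO(S)$ of the
coordinates in $S$. Given $F$, define the functions
\begin{gather*}
 \ent_SF=E_S(F\log F)-E_SF\log E_SF,\qquad
 \sd_{ij}=E_{ij}\bigl[(F-Q_{ij}F)\log F\bigr],\\
 \sg_{ij}=E_{ij}\bigl[F\log F-Q_{ij}F\log Q_{ij}F\bigr],\qquad
 \sr_{ij}=E_{ij}\bigl[Q_{ij}F\log(Q_{ij}F/F)\bigr].
\end{gather*}
They are nonnegative, $\sd_{ij}=\sg_{ij}+\sr_{ij}$, and
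$\int\sd_{ij}=\cE_{ij}(F,\log F)$. The entropy lost in one collision is
$\cG_{ij}(F)=\int\sg_{ij}=\Ent F-\Ent Q_{ij}F$. For probability
densities $f,f_a$, probability weights $p_a$ and positive functions
$\omega,\psi$, we shall use the standard inequalities
\begin{gather}
 0\le\sum_ap_a\Ent f_a-\Ent\Bigl(\sum_ap_af_a\Bigr)
 \le\sum_ap_a\log\frac1{p_a},\label{eq-mix}\\
 \int f\log\psi\le\int f\log\frac f\omega+\log\int\omega\psi .
 \label{eq-gibbs}
\end{gather}

\section{Upper bound by concentrated densities}\label{sec-upper}

In this section we prove Proposition~\ref{prop-upper} by running the
walk for a short time from a concentrated state. Here $N$ and $\rho$ are
fixed, and implied constants may depend on them.

\begin{proof}[Proof of Proposition~\ref{prop-upper}]
We may assume that $n$ is large. Let $F$ be the uniform density on the
union of the $2N$ caps of radius $2^{-n}$ centred at the points where
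one coordinate is $\pm1$. Then
$$
 H:=H_N(F)=(N-1)n\log2+O(1).
$$
Let $U$ be the uniform density on one cap, centred on the $k$th axis.
If $k\notin\{i,j\}$, then $Q_{ij}U=U$. If $k\in\{i,j\}$, conditioning on
the arc that contains the angle gives $Q_{ij}U=\sum_I\rho(I)U_I$. Each
density $U_I$ is supported in a cap of radius $O(2^{-n})$, so
$\Ent Q_{ij}U\ge H-h_n(\rho)-O(1)$ by \eqref{eq-mix}. A fraction $2/N$
of the pairs contain $k$. Hence, again by \eqref{eq-mix},
$$
 H_N(Q_NF)\ge H-\frac2Nh_n(\rho)-O(1).
$$
Take $t=1/n$. The density $e^{t\mathcal L_N}F$ is a mixture of $F$,
$Q_NF$ and a third density, with weights $e^{-Nt}$, $Nte^{-Nt}$ and
$O(t^2)$. Therefore
$$
 H_N(e^{t\mathcal L_N}F)\ge(1-O(t^2))H-2t\,h_n(\rho)-O(t\log n).
$$
Since $\rho$ is even, the semigroup preserves the symmetries of $F$. So
the left side is at most $\exp(-\Gamma_N^{\rm sym}t)H$, as one sees by
differentiating the entropy along the flow started from
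$(1-\varepsilon)F+\varepsilon$ and letting $\varepsilon\downarrow0$.
Expand the exponential, divide by $t$ and use $tH=O(1)$. This gives
$\Gamma_N^{\rm sym}H\le2h_n(\rho)+O(\log n)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm-main}(iii) needs a hypothesis even for densities. Let
$\rho$ have density proportional to
$|\theta|^{-1}(\log(e\pi/|\theta|))^{-3/2}$ on $[-\pi,\pi]$. An arc next
to $0$ has mass of order $n^{-1/2}$, so
$h_n(\rho)\le n\log2-c\sqrt n$ for large $n$. Thus $\Gamma_N<2/(N-1)$
for every $N$, although $(N-1)\Gamma_N\to2$.
\end{remark}

\section{Removal of the defect by level sets}\label{sec-defect}

In this section $\cE$ is any form
$$
 \cE(f,g)=\frac12\iint(f(x)-f(y))(g(x)-g(y))\,dJ(x,y),
$$
where $J$ is a finite symmetric measure whose marginals are absolutely
continuous with respect to $\sigma$. Recall that
$4\cE(\sqrt f,\sqrt f)\le\cE(f,\log f)$. Call $f\in\cF$ \emph{skew} if
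$\sigma\{f\le\frac23\int f\}\ge\frac12$. A skew function satisfies
\begin{equation}\label{eq-skew}
 \int f\le120\Var\sqrt f .
\end{equation}
Indeed, if $\int f=1$, then
$\Var\sqrt f\ge\frac12\int(\sqrt f-1)^2\ge\frac14(1-\sqrt{2/3})^2$.
The next lemma plays the part that Rothaus's lemma \cite{Rot} plays for
the ordinary logarithmic Sobolev inequality.

\begin{lemma}\label{lem-tight}
Suppose that $\Var f\le C_P\,\cE(f,f)$ for all bounded $f$.
\begin{enumerate}
\item[(a)] If $A\ge C_P$ and $\Ent f+\int f\le A\,\cE(f,\log f)$ for all
skew $f$, then $\Ent f\le A\,\cE(f,\log f)$ for all $f\in\cF$.
\item[(b)] If $A,B\ge0$ and $\Ent f\le A\,\cE(f,\log f)+B\int f$ on
$\cF$, then $\Ent f\le(A+30(B+1)C_P)\,\cE(f,\log f)$ on $\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) follows from (a) and \eqref{eq-skew}. For (a), we may assume
that $f$ is not skew and has median $1$. Then $\int f<3/2$, and so
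$m(z):=\int(f-z)_+\le1$ for $z\ge1$. With $\Phi(x)=x\log x-x+1$,
$$
 \Ent f\le\int\Phi(f\wedge1)+\int\Phi(f\vee1).
$$
We have $\Phi(x)\le2(1-\sqrt x)^2$ on $[0,1]$, and $1-\sqrt{f\wedge1}$
vanishes on at least half of the space. Hence
$$
 \int\Phi(f\wedge1)\le4\Var\sqrt{f\wedge1}\le C_P\,\cE(f,\log(f\wedge1)).
$$
It remains to prove $\int\Phi(f\vee1)\le A\,\cE(f,\log(f\vee1))$. Put
$$
 \psi(z)=m(z)-A\,\cE(f,\ind_{\{f>z\}}),\qquad
 R(L)=\int_L^\infty\psi(z)\frac{dz}z .
$$
By the layer-cake formula, the required inequality is $R(1)\le0$. The
function $R$ is continuous and vanishes for large arguments. Let $L$ be
a point where it is maximal on $[1,\infty)$, and set
$\varepsilon=m(L)\le1$. If $\varepsilon=0$, then $R(L)=0$. Otherwise
$g=(f-L)_++\varepsilon$ has mean $2\varepsilon$ and is skew. Therefore
\begin{align*}
 \int_L^\infty\frac{m(z)\,dz}{z-L+\varepsilon}
 &=\int\varepsilon\Phi(g/\varepsilon)=\Ent g+(2\log2-1)\varepsilon\\
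 &\le A\,\cE(g,\log g)
 \le A\int_L^\infty\frac{\cE(f,\ind_{\{f>z\}})\,dz}{z-L+\varepsilon}.
\end{align*}
The last step holds because $g$ is a nondecreasing $1$-Lipschitz
function of $f$. Since $\varepsilon\le L$, the function
$\chi(z)=z/(z-L+\varepsilon)$ is nonincreasing, with limit $1$.
Integration by parts and the choice of $L$ give
$$
 0\ge\int_L^\infty\chi(z)\psi(z)\frac{dz}z
 =R(L)+\int_L^\infty(R(L)-R(z))\,|\chi'(z)|\,dz\ge R(L)\ge R(1).
 \qedhere
$$
\end{proof}

\section{The three-particle inequality by flattening}\label{sec-three}

In this section we work on $S^2$ and assume $d(\rho)>0$. We first obtain
Fourier decay for a piece of a convolution power of $\rho$, then deduce
a loss of entropy, and finally prove Proposition~\ref{prop-three}. The
piece must be allowed to depend on the frequency, because $d(\rho)>0$
does not imply that any fixed part of $\rho$ has positive Hausdorff
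dimension.

For a measure $\nu$ on $\T$, write
$A_\nu f=\int f\circ R_{12,\theta}\,d\nu(\theta)$ and
$B_\nu f=\int f\circ R_{23,\theta}\,d\nu(\theta)$. Let $\mathcal H_\ell$
be the space of spherical harmonics of degree $\ell$.

We use the flattening lemma \cite[Lemma 2.5]{BdS} for $SO(3)$ with a
bi-invariant metric. Let $P_\delta$ be the normalized indicator of the
$\delta$-ball, let $\mu_\delta=\mu*P_\delta$, and let $H^{(r)}$ be the
$r$-neighbourhood of $H$. \emph{For every $\kappa>0$ there is
$\epsilon>0$ such that the following holds for all small $\delta$. If
$\mu$ is a symmetric probability measure with
$\|\mu_\delta\|_2^2\ge\delta^{-1/2}$, and
$\mu*\mu(H^{(r)})\le\delta^{-\epsilon}r^\kappa$ for all $r\ge\delta$ and
all proper closed connected subgroups $H$, then
$\|\mu_\delta*\mu_\delta\|_2\le\delta^\epsilon\|\mu_\delta\|_2$.}

\begin{lemma}\label{lem-fourier}
There is $\tau\in(0,1)$ with the following property. For every $D>1$
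there is an integer $p$ such that, for all large $\lambda$, some even
probability measure $\nu\le2\rho^{*p}$ satisfies
$$
 \|A_{\nu'}B_{\nu''}\|_{\mathcal H_\ell\to\mathcal H_\ell}\le\ell^{-\tau}
 \qquad\text{for }\lambda\le\ell\le\lambda^D\text{ and }0\le\nu',\nu''\le\nu .
$$
\end{lemma}

\begin{proof}
Fix $0<s<d(\rho)$ and $\kappa=s/4$, and take $\epsilon$ from the
flattening lemma. For $r=2^{-n}$, let $G_r$ be the union of those arcs
of the $n$th partition that have mass at most $r^{s/2}$. Since
$h_n(\rho)\le(s/2+\rho(G_r))\,n\log2+1$, we have $\rho(G_r)\ge s/3$ for
small $r$.

Let $r_0$ be the least power of $2$ above $\lambda^{-\epsilon/2}$, and
put $r_{j+1}=r_j^2$. There is $L=L(D,\epsilon)$ with
$r_L\le\lambda^{-2D}$ for all large $\lambda$. Choose $p$ so that
$(L+1)(1-s/3)^p\le1/2$. Take independent angles
$\theta_1,\dots,\theta_p$ of law $\rho$, and condition on the event that
each of $G_{r_0},\dots,G_{r_L}$ contains one of them. This event has
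probability at least $1/2$. Let $\nu$ be the conditional law of
$\theta_1+\dots+\theta_p$ multiplied by an independent fair sign. Then
$\nu\le2\rho^{*p}$, and an arc of length at most $r_j$ has $\nu$-measure
at most $4pr_j^{s/2}$. Consequently
\begin{equation}\label{eq-frostman}
 \nu(I)\le4p\,\lambda^{\epsilon/2}|I|^\kappa
 \qquad\text{for every arc with }|I|\ge\lambda^{-2D}.
\end{equation}
A measure below $\nu$ can be completed to a probability measure by
adding a multiple of the uniform law. By linearity, and at the cost of a
factor $4$, we may thus assume that $\nu'$ and $\nu''$ are probability
measures satisfying \eqref{eq-frostman} with $5p$ in place of $4p$.

Let $\eta$ be the law of $g=R_{23,\theta''}R_{12,\theta'}$, where
$\theta'\sim\nu'$ and $\theta''\sim\nu''$ are independent. A proper
closed connected subgroup $H$ fixes a unit vector $u$, and
$g\in xH^{(r)}$ forces $|gu-xu|\le Cr$. If $u_3^2\le1/2$, this confines
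$\theta'$ to an arc of length $O(r)$ once $\theta''$ is given. If
$u_3^2>1/2$, it confines $\theta''$ once $\theta'$ is given. Take
$\delta=c/\ell$, with $c$ a small absolute constant. For large
$\lambda$ we obtain
$$
 \eta(xH^{(r)})\le Cp\,\lambda^{\epsilon/2}r^\kappa
 \le\delta^{-\epsilon}r^\kappa\qquad(x\in SO(3),\ r\ge\delta).
$$
This bound survives convolution on the left by any probability measure.
It therefore holds for all convolution powers of $\mu=\check\eta*\eta$,
where $\check\eta$ is the law of $g^{-1}$. We have
$\|\mu_\delta\|_2\le C\delta^{-3/2}$. Also $P_\delta$ is central and
$P_\delta\le CP_\delta*P_\delta$, so the flattening lemma can be
iterated. It gives an integer $q\le q_0(\epsilon)$ with
$\|(\mu^{*q})_\delta\|_2^2\le\delta^{-1/2}$. The kernel $P_\delta$ acts
on $\mathcal H_\ell$ as a scalar at least $1/2$, so Plancherel's formula
yields
$$
 \tfrac14(2\ell+1)\,
 \|A_{\nu'}B_{\nu''}\|_{\mathcal H_\ell\to\mathcal H_\ell}^{4q}
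 \le\delta^{-1/2}.
$$
The lemma follows with $\tau=1/(9q_0)$, which does not depend on $D$.
\end{proof}

Taking adjoints gives the same bound for $B_{\nu'}A_{\nu''}$.

\begin{lemma}\label{lem-loss}
There is $\gamma\in(0,1)$ such that, for all large $K$, every
probability density $f$ on $S^2$ with $1/K\le f\le e^K$ and
$\Ent f\ge K-2$ satisfies $\cG_{12}(f)+\cG_{23}(f)\ge\gamma K$.
\end{lemma}

\begin{proof}
Fix integers $\beta\ge6+12/\tau$ and $M\ge1000/\tau$. Let $p$ be given
by Lemma~\ref{lem-fourier} for $D=100\beta^{M+2}$, and put
$$
 A=Q_{12}^p,\qquad B=Q_{23}^p,\qquad G=2\Ent f-\Ent Af-\Ent Bf .
$$
The functional $\cG_{ij}$ is convex and invariant under the rotations
$R_{ij,\theta}$, so $\cG_{ij}(Q_{ij}u)\le\cG_{ij}(u)$. This is the
inequality of Kaimanovich and Vershik \cite{KV}, and it gives
$G\le p(\cG_{12}(f)+\cG_{23}(f))$. It suffices to show that $G>K/M$.

\smallskip
\emph{Step 1: scales.} Put $\delta_0=2^{-\lceil30K\rceil}\le e^{-20K}$
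and $\delta_{j+1}=\delta_j^\beta$. Let $\mathcal P_j$ be the radial
projection onto $S^2$ of the grid of mesh $\delta_j$ on the faces of
$[-1,1]^3$. These partitions are nested, their cells have diameter
$O(\delta_j)$, and the $r$-neighbourhood of the cell boundaries has
measure $O(r/\delta_j)$. Let $\Pi_j$ be the conditional expectation
given $\mathcal P_j$. Set $e_j(u)=\Ent\Pi_ju$ and $e_\infty=\Ent$.

Consider the conditional expectation of $f$ given a rotated copy of
$\mathcal P_j$. Replacing $f$ by $\Pi_{j+1}f$ changes it by
$O(e^K\delta_{j+1}/\delta_j)$ in $L^1$. Since $x\log x$ is
$(K+1)$-Lipschitz on $[1/K,e^K]$, Jensen's inequality gives
$e_j(f\circ R)\le e_{j+1}(f)+\delta_j$ for every rotation $R$. The same
holds with $f$ and $f\circ R$ interchanged. The functionals $e_j$ and
$e_{j'}-e_j$ are convex. So for $1\le j<j'\le\infty$, every average $u$
of rotations of $f$ satisfies
\begin{equation}\label{eq-rot}
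 e_j(u)\le e_{j+1}(f)+\delta_j,\qquad
 (e_{j'}-e_j)(u)\le e_{j'+1}(f)-e_{j-1}(f)+2\delta_{j-1}.
\end{equation}

We also need two facts about a bounded function $b$.
\begin{enumerate}
\item[(F1)] If $\Pi_jb=0$, the part of $b$ of degree below $\lambda$ has
$L^2$ norm $O(\|b\|_\infty\lambda^2\delta_j)$.
\item[(F2)] If $\Pi_jb=b$, the part of $b$ of degree above
$1/\delta_{j+1}$ has $L^2$ norm $O(\|b\|_\infty\delta_j^8)$.
\end{enumerate}
The first holds because
$\|\nabla\phi\|_\infty\le C\lambda^2\|\phi\|_2$ for $\phi$ of degree
below $\lambda$. In the second, the norm is at most
$C\|b-e^{t\Delta}b\|_2$ with $t=\delta_{j+1}^2$. Stationary Brownian
motion lies in different cells at times $0$ and $t$ with probability
$O(\sqrt t/\delta_j)$, and $\beta\ge18$.

\smallskip
\emph{Step 2: one window of scales.} Let $j\ge1$, $j'=j+M$ and
$\delta=\delta_{j-1}$. Take $\nu$ from Lemma~\ref{lem-fourier} with
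$\lambda=\delta^{-6/\tau}$, so that $\lambda^D\ge1/\delta_{j'+1}$. Define
$$
 a=\frac{\Pi_{j'}A_\nu f}{\Pi_jA_\nu f},\qquad
 b=\frac{\Pi_{j'}B_\nu f}{\Pi_jB_\nu f},\qquad \omega=\Pi_{j-1}f .
$$
Then $e^{-2K}\le a,b\le e^{2K}$ and $\Pi_ja=\Pi_jb=1$. Split $b-1$ into
three ranges of degrees. By (F1), Lemma~\ref{lem-fourier} and (F2),
\begin{equation}\label{eq-decay}
 \|A_{\nu'}B_\nu(b-1)\|_2
 \le Ce^{2K}(\lambda^2\delta_j+\lambda^{-\tau}+\delta_{j'}^8)
 \le Ce^{2K}\delta^6\qquad(0\le\nu'\le\nu).
\end{equation}
Divide $\T$ into $O(\delta^{-3})$ arcs $I$ of length at most $\delta^3$,
and pick $\theta_I\in I$. For $\theta\in I$, the functions
$\omega\circ R_{12,-\theta}$ and $\omega\circ R_{12,-\theta_I}$ differ by
$O(e^K\delta^2)$ in $L^1$. Hence
$$
 \omega A_\nu a=\sum_IA_{\nu|_I}\bigl(a\cdot\omega\circ R_{12,-\theta_I}\bigr)
$$
up to an error $O(e^{3K}\delta^2)$ in $L^1$. Integrate against
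$B_\nu(b-1)$ and apply \eqref{eq-decay} to the reflection of each
$\nu|_I$. This gives
$$
 \Bigl|\int\omega\,A_\nu a\;B_\nu(b-1)\Bigr|
 \le Ce^{5K}(\delta^2+\delta^3)\le\delta .
$$
The same argument with the two axes interchanged gives
$|\int\omega A_\nu(a-1)|\le\delta$. Therefore
$\int\omega\,A_\nu a\,B_\nu b\le1+2\delta$.

Now $(e_{j'}-e_j)(A_\nu f)=\int fA_\nu\log a$. Replacing $f$ on the
right by $\bar f=\Pi_{j'+1}f$ costs
$O(Ke^K\delta_{j'+1}/\delta_{j'})\le\delta$. The same holds for $B_\nu$
and $b$. Jensen's inequality and \eqref{eq-gibbs} yield
\begin{align*}
 (e_{j'}-e_j)(A_\nu f)+(e_{j'}-e_j)(B_\nu f)
 &\le\int\bar f\log(A_\nu a\,B_\nu b)+2\delta\\
 &\le e_{j'+1}(f)-e_{j-1}(f)+4\delta .
\end{align*}
Write $\rho^{*p}=\frac12\nu+\frac12\tilde\nu$, with $\tilde\nu$ a
probability measure. Using convexity, and \eqref{eq-rot} for
$\tilde\nu$, we conclude that
\begin{equation}\label{eq-window}
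 (e_{j'}-e_j)(Af)+(e_{j'}-e_j)(Bf)
 \le\tfrac32\bigl(e_{j'+1}(f)-e_{j-1}(f)\bigr)+4\delta_{j-1}.
\end{equation}

\smallskip
\emph{Step 3: summation over windows.} Since $\Ent f\le K$, we can
choose $j_0\in\{1,\dots,M\}$ so that the indices $j_i=j_0+iM$ satisfy
$$
 \Sigma:=\sum_{i\ge0}\bigl(e_{j_i+1}(f)-e_{j_i-1}(f)\bigr)\le2K/M .
$$
Put $T=\Ent f-e_{j_0}(f)$. Sum \eqref{eq-window} over $j=j_i$, and bound
$e_{j_0}(Af)$ and $e_{j_0}(Bf)$ by \eqref{eq-rot}. We obtain
$$
 \Ent Af+\Ent Bf\le2(\Ent f-T+\Sigma)+\tfrac32(T+\Sigma)+O(1),
$$
that is, $T\le2G+7\Sigma+O(1)$. Suppose now that $G\le K/M$. Then
$T\le17K/M$ for large $K$.

\smallskip
\emph{Step 4: the coarse scales.} Take a new measure $\nu$ from
Lemma~\ref{lem-fourier}, with $\lambda=e^{K/4}$, so that
$\lambda^D\ge1/\delta_{M+2}$. Convexity gives
$\Ent A_\nu f\ge\Ent f-2G$. By \eqref{eq-rot} with
$(j,j')=(j_0+1,\infty)$, the density $u=\Pi_{j_0+1}A_\nu f$ has entropy
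at least $K-20K/M$. Let $a$ now be the indicator of
$\{u\ge e^{K-200K/M}\}$. Since $u\le e^K$, Markov's inequality gives
$$
 \int fA_\nu a=\int ua\ge\tfrac9{10},\qquad \int a\le e^{-K+200K/M}.
$$
Define $b$ in the same way from $B_\nu f$. The functions $A_\nu a$ and
$B_\nu b$ take values in $[0,1]$, so
$$
 \tfrac45\le\int f\,A_\nu a\,B_\nu b\le e^K\int a\,A_\nu B_\nu b .
$$
The part of $b$ of degree below $\lambda$ is bounded pointwise by
$4\lambda^2\int b$. Apply Lemma~\ref{lem-fourier} and (F2) to the other
degrees. The right side is then at most
$$
 4e^{-K/2+400K/M}+e^{-\tau K/4+200K/M}+Ce^K\delta_0^8 ,
$$
which tends to zero as $K\to\infty$. This contradiction proves the
lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-three}]
Let $\cE'=\cE_{12}+\cE_{23}$, with jump measure $J$. For large $\ell$,
Lemma~\ref{lem-fourier} with $D=2$ and $\lambda=\ell$ shows that
$Q_{12}^pQ_{23}^p$ has norm at most
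$\frac34+\frac14\ell^{-\tau}\le\frac78$ on $\mathcal H_\ell$. Hence, for
$\phi\in\mathcal H_\ell$,
$$
 \|\phi\|_2\le8p\bigl(\|\phi-Q_{12}\phi\|_2+\|\phi-Q_{23}\phi\|_2\bigr)
 \le16p\,\cE'(\phi,\phi)^{1/2}.
$$
The support of $\rho$ is infinite, so it generates a dense subgroup of
$\T$. Thus $\cE'$ is positive definite on each of the finitely many
remaining spaces $\mathcal H_\ell$ with $\ell\ge1$. This proves a
Poincar\'e inequality for $\cE'$, and so $\Delta_3>0$.

Put $c=\gamma/4$. We claim that, for sets $E,E'$ with $\sigma(E)$ small
enough,
\begin{equation}\label{eq-escape}
 \sigma(E')\le\sigma(E)^{1-c}\quad\Longrightarrow\quad
 J(E\times(S^2\setminus E'))\ge c\,\sigma(E).
\end{equation}
Write $\sigma(E)=e^{-K}$ and $f=(1-1/K)e^K\ind_E+1/K$. Let $q_{ij}$ be
the mean of $Q_{ij}\ind_{S^2\setminus E'}$ over $E$. Then
$$
 \Ent Q_{ij}f\ge\Bigl(\int_{E'}Q_{ij}f\Bigr)\log\frac1{\sigma(E')}-\log2
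 \ge K-(q_{ij}+c)K-2 .
$$
Lemma~\ref{lem-loss} applies to $f$ and gives
$4cK\le(q_{12}+q_{23}+2c)K+4$. This proves \eqref{eq-escape}.

Now let $f\in\cF$ be any probability density, and let $u\ge u_0$, a
large constant. Take $E=\{f>u\}$ and $E'=\{f>u^{1-c/2}\}$. If
$\sigma(E)\ge u^{-1-c/2}$, then
$\sigma(E')\le u^{-1+c/2}\le\sigma(E)^{1-c}$. So in all cases
$$
 \sigma\{f>u\}\le u^{-1-c/2}
 +c^{-1}J\{(x,y):f(x)>u,\ f(y)\le u^{1-c/2}\}.
$$
Multiply by $1+\log u$ and integrate over $u\ge u_0$. A pair $(x,y)$
that contributes has $f(x)>u_0$ and $f(y)\le f(x)^{1-c/2}$. Its
contribution to the integral is at most
$$
 f(x)\log f(x)\le\frac4c\,(f(x)-f(y))(\log f(x)-\log f(y)).
$$
Hence $\Ent f\le4c^{-2}\cE'(f,\log f)+C$. Lemma~\ref{lem-tight}(b)
removes the additive constant, and $\Gamma_3>0$.
\end{proof}

\section{A sharp block inequality by spherical means}\label{sec-block}

In this section we assume \eqref{eq-hyp} and work on $S^7$. Constants
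depend only on $\rho$ and $s$. The first lemma shows that collisions
with particle $1$ destroy entropy at the sharp rate, up to the entropy
that rotations of the other particles can remove. Its proof is an
entropic form of the level-set proof of the Hardy--Littlewood--Sobolev
inequality.

\begin{lemma}\label{lem-axis}
Let $B=\{2,\dots,8\}$ and $j\in B$. Every bounded $f\ge0$ on $S^7$
satisfies
$$
 \frac s7\Ent f\le\cG_{1j}(f)+2\int\ent_Bf+C\int f .
$$
\end{lemma}

\begin{proof}
Assume $\int f=1$, and write $Q=Q_{1j}$ and $R_t=R_{1j,t}$. The density
$g=E_Bf$ is zonal, that is, it depends only on $v_1$. For zonal $\phi$,
put $M_t\phi=E_B(\phi\circ R_t)$. This is a self-adjoint Markov operator
on zonal functions. By the product formula for Gegenbauer polynomials,
it multiplies the zonal harmonic of degree $\ell$ by
$C_\ell^{(3)}(\cos t)/C_\ell^{(3)}(1)$. This ratio is
$O(((1+\ell)|\sin t|)^{-3})$ by \cite[(7.33.6)]{Sze}. The Sobolev
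embedding $H^3(S^7)\subset L^{14}(S^7)$ then gives
\begin{equation}\label{eq-means}
 \|M_t\phi\|_{14}\le C|\sin t|^{-3}\|\phi\|_2 .
\end{equation}

Let $V_0=\{g<2^7\}$ and $V_n=\{2^{7n}\le g<2^{7(n+1)}\}$ for $n\ge1$. Set
$$
 \phi=\sum_n2^{7n/2}\ind_{V_n},\qquad p_n=\int_{V_n}g,\qquad
 q_n=2^{7n}\sigma(V_n).
$$
Then $g\le2^7\phi^2$, each $q_n\le1$, and $\sum_nq_n\le2$. The log-sum
inequality gives $\int Qf\log(Qf/Q\phi)\le\int f\log(f/\phi)$, and so
$$
 \cG_{1j}(f)\ge\int g\log\phi
 -\int_\T\int f\log\bigl((Q\phi)\circ R_\theta\bigr)\,d\sigma\,d\rho(\theta).
$$
On each orbit of $SO(B)$, apply \eqref{eq-gibbs} with $\omega=1$. It
follows that
\begin{equation}\label{eq-var}
 \cG_{1j}(f)\ge-\int\ent_Bf
 -\int_\T\int g\log\frac{T_\theta\phi}\phi\,d\sigma\,d\rho(\theta),\qquad
 T_\theta=\int_\T M_{\theta+\theta'}\,d\rho(\theta').
\end{equation}

Consider $b_{nn'}(t)=2^{7(n+n')/2}\int_{V_n}M_t\ind_{V_{n'}}$. The
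integral is at most $\min(\sigma(V_n),\sigma(V_{n'}))$. It can also be
bounded by H\"older's inequality and \eqref{eq-means}. These two
estimates give
$$
 b_{nn'}(t)\le(q_n+q_{n'})2^{-7|n-n'|/2},\qquad
 b_{nn'}(t)\le C\sqrt{q_nq_{n'}}\,(2^n|\sin t|)^{-3}.
$$
Use the first bound when $2^n|\sin t|\le1$, and the geometric mean of
the two otherwise. Then
$$
 b_{nn'}(t)\le C(q_n+q_{n'})2^{-|n-n'|}\omega_n(t),\qquad
 \omega_n(t)=(1+2^n|\sin t|)^{-3/2}.
$$
Put $z_n(\theta)=\int\omega_n(\theta+\theta')\,d\rho(\theta')$ and
$Z_\theta=\sum_nz_n(\theta)\ind_{V_n}$. For every $\theta$,
$$
 \int g\,\frac{T_\theta\phi}{\phi Z_\theta}
 \le2^7\int\frac{\phi\,T_\theta\phi}{Z_\theta}
 \le C\sum_{n,n'}(q_n+q_{n'})2^{-|n-n'|}\le C .
$$
By Jensen's inequality, the inner integral in \eqref{eq-var} is
therefore at most $C+\sum_np_n\log z_n(\theta)$. Next, let $I$ run over
the arcs of the $n$th partition, and let $I(\theta)$ be the one
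containing $\theta$. Since $3/2>1$,
$$
 h_n(\rho)+\int\log z_n\,d\rho
 =\int\log\frac{z_n(\theta)}{\rho(I(\theta))}\,d\rho(\theta)
 \le\log\sum_I\sup_Iz_n\le C .
$$
Combining these estimates with \eqref{eq-hyp} gives
$$
 \cG_{1j}(f)+\int\ent_Bf\ge\sum_np_nh_n(\rho)-C
 \ge s\log2\sum_nnp_n-C\ge\frac s7\Ent g-C .
$$
The chain rule $\Ent f=\Ent g+\int\ent_Bf$ completes the proof.
\end{proof}

We now remove the special role of particle $1$ by weighting each
particle with its energy.

\begin{lemma}\label{lem-block}
Let $S=\{1,\dots,8\}$. Every $F\in\cF$ on $S^7$ satisfies
$$
 \Ent F\le\frac1s\sum_{i<j}\int x_{ij}\sg_{ij}
 +C\sum_i\int x_i\ent_{S\setminus\{i\}}F+C\int F .
$$
\end{lemma}

\begin{proof}
Since $\sum_ix_i=1$, convexity and homogeneity give
$\Ent F\le\sum_i\Ent(x_iF)$. Apply Lemma~\ref{lem-axis} to $x_iF$, with
$i$ as the distinguished particle, and sum over the seven partners:
$$
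 s\Ent(x_iF)\le\sum_{j\ne i}\cG_{ij}(x_iF)
 +14\int x_i\ent_{S\setminus\{i\}}F+C\int x_iF .
$$
By the two inequalities in \eqref{eq-mix},
$$
 \cG_{ij}(x_iF)+\cG_{ij}(x_jF)\le\cG_{ij}(x_{ij}F)+\log2\int x_{ij}F .
$$
Finally, $\cG_{ij}(x_{ij}F)=\int x_{ij}\sg_{ij}$, because the collision
conserves $x_{ij}$. Summing over $i$ proves the lemma.
\end{proof}

\section{Lower bound by weighted factorization}\label{sec-lower}

In this section we pass from blocks to $N$ particles, and then prove
Proposition~\ref{prop-lower} and the two theorems. All constants are
independent of $N$. The first lemma does not involve $\rho$. The case
$\lambda=1$ is known \cite{BCLM}; see also \cite{CLL,CS}. The proof
adapts Villani's heat flow argument for super-hard rates \cite{Vil}.

\begin{lemma}\label{lem-factor}
Let $3\le k\le N$. Suppose that $\lambda=1$, or that $N\ge2k$ and
$\lambda=k/N$. Then, for $F\in\cF$,
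$$
 \binom{N-2}{k-2}\Ent F
 \le\sum_{|S|=k}\int\bigl(x_S+\lambda(1-x_S)\bigr)\ent_SF .
$$
\end{lemma}

\begin{proof}
Let $X_{ij}=v_i\partial_j-v_j\partial_i$, so that
$\Delta=\sum_{i<j}X_{ij}^2$ and $|\nabla F|^2=\sum_{i<j}|X_{ij}F|^2$.
Let $F$ evolve by the heat equation, and put
$\mathsf i_S=E_S\sum_{\{i,j\}\subset S}|X_{ij}F|^2/F$. Since $E_S$
commutes with $\Delta$,
$$
 (\partial_t-\Delta)\ent_SF
 =-E_S\frac{|\nabla F|^2}F+\frac{|\nabla E_SF|^2}{E_SF}
 \le-\frac{\mathsf i_S}{x_S}.
$$
To see the inequality, note that $\nabla E_SF$ is the rotational average
of the part of $\nabla F$ normal to the orbit of $SO(S)$, and apply the
Cauchy--Schwarz inequality. The remaining tangential part has squared
length $x_S^{-1}\sum_{\{i,j\}\subset S}|X_{ij}F|^2$.

The logarithmic Sobolev inequality on $S^{k-1}$ \cite[Section 5.7]{BGL}
gives $\mathsf i_S\ge2(k-1)\ent_SF$. For $w_S=x_S+\lambda(1-x_S)$ we
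have $\Delta w_S=2(1-\lambda)(k-Nx_S)$. Therefore
$$
 \frac d{dt}\int w_S\ent_SF\le-\int\mathsf i_S
 +2\int\Bigl[(1-\lambda)(k-Nx_S)-(k-1)\lambda\frac{1-x_S}{x_S}\Bigr]\ent_SF .
$$
The bracket is clearly nonpositive if $\lambda=1$ or $x_S\ge k/N$. In
the remaining case $x_S\le1/2$, and
$x_S(k-Nx_S)\le k^2/(4N)\le(k-1)\lambda(1-x_S)$, so it is nonpositive
again. Finally,
$$
 \sum_S\int\mathsf i_S=\binom{N-2}{k-2}\int\frac{|\nabla F|^2}F
 =-\binom{N-2}{k-2}\frac d{dt}\Ent F .
$$
Sum over $S$ and integrate over $0<t<\infty$.
\end{proof}

Assume from now on that $d(\rho)>0$. Apply Proposition~\ref{prop-three}
on the orbits of triples, and Lemma~\ref{lem-factor} with $k=3$ and
$\lambda=1$ on the orbits of $SO(S)$. This gives $C_\rho\ge1$ such that
\begin{equation}\label{eq-crude}
 \ent_SF\le C_\rho\,E_S\sum_{\{i,j\}\subset S}\sd_{ij}
 \qquad\text{whenever }|S|\ge3 .
\end{equation}
Similarly, \eqref{eq-gap} gives
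$\Var f\le\frac4{N-1}\sum_{i<j}\|f-E_{ij}f\|_2^2$. We have
$\|f-E_{ij}f\|_2\le\|f-E_Sf\|_2$ for each triple $S\supset\{i,j\}$.
Average over these triples and use $\Delta_3>0$ to get
\begin{equation}\label{eq-poincare}
 \Var f\le\frac CN\,\cE(f,f).
\end{equation}

The additive term in Lemma~\ref{lem-block} will be paid for by the terms
$\sr_{ij}$, which we have not used so far. They are large because an
energetic particle has about $N$ partners with which to share its
energy, while only boundedly many pairs can undo such a collision.

\begin{lemma}\label{lem-reverse}
For all $\varepsilon,L>0$ there is $C<\infty$ such that every
probability density $F\in\cF$ satisfies
$$
 \sum_{i<j}\int x_{ij}\sr_{ij}\ge L\,\mathcal M_\varepsilon-C,
 \qquad\text{where }
 \mathcal M_\varepsilon=\sum_{i<j}\int_{\{x_{ij}>\varepsilon\}}F .
$$
\end{lemma}

\begin{proof}
Choose $\alpha>0$ with $a:=\rho\{|\sin2\theta|\ge2\alpha\}>0$. Let
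$\vartheta$ be the polar angle of $(v_i,v_j)$, and let $\chi_{ij}$ be the
indicator of $\{|\sin2\vartheta|\ge\alpha\}$. Since
$|\sin(2\vartheta+2\theta)|\ge|\sin2\theta|-|\sin2\vartheta|$, we have
$Q_{ij}\chi_{ij}\ge a(1-\chi_{ij})$. Apply the inequality
$y\log(y/x)-y+x\ge\phi y-(e^\phi-1)x$ with $x=F$, $y=Q_{ij}F$ and
$\phi=\Lambda\chi_{ij}$, where $\Lambda=L/(a\varepsilon)$. It gives
$$
 \sr_{ij}\ge E_{ij}\bigl[F(Q_{ij}\phi+1-e^\phi)\bigr]
 \ge E_{ij}\bigl[F\bigl(\Lambda a-(\Lambda+e^\Lambda)\chi_{ij}\bigr)\bigr].
$$
If $x_{ij}>\varepsilon$ and $\chi_{ij}=1$, then
$4x_ix_j\ge(\varepsilon\alpha)^2$. As $\sum_{i<j}x_ix_j\le1/2$, there
are at most $2/(\varepsilon\alpha)^2$ such pairs at any point. Multiply
the last display by $\varepsilon\ind_{\{x_{ij}>\varepsilon\}}\le x_{ij}$,
integrate, and sum over the pairs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-lower}]
Condition \eqref{eq-hyp} implies $d(\rho)\ge s>0$. Let $F\in\cF$ be a
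probability density and let $N\ge16$. Put
$$
 \varepsilon=\frac1{8C_\rho},\qquad b=\binom{N-2}6,\qquad
 \mathcal M=\mathcal M_{\varepsilon/4},\qquad
 \mathcal S=\sum_{i<j}\int(1-x_{ij})\sd_{ij}.
$$
By Lemma~\ref{lem-factor} with $k=8$,
\begin{equation}\label{eq-start}
 b\Ent F\le\sum_{|S|=8}\int x_S\ent_SF
 +\frac8N\sum_{|S|=8}\int(1-x_S)\ent_SF .
\end{equation}
The function $x_S$ is invariant under $SO(S)$, and $x_S\ge x_{ij}$ for
$\{i,j\}\subset S$. So \eqref{eq-crude} gives
\begin{gather}
 \sum_{|S|=m}\int(1-x_S)\ent_SF\le C_\rho\binom{N-2}{m-2}\mathcal S
 \qquad(m=7,8),\label{eq-slack}\\
 \sum_{|S|=8}\int_{\{x_S\le\varepsilon\}}x_S\ent_SF
 \le\varepsilon C_\rho b\sum_{i<j}\int_{\{x_{ij}\le\varepsilon\}}\sd_{ij}
 \le\frac b4\,\mathcal S .\label{eq-small}
\end{gather}
On the orbits with $x_S>\varepsilon$ we use Lemma~\ref{lem-block}
instead. It reads
$$
 x_S\ent_SF\le E_S\Bigl[\frac1s\sum_{\{i,j\}\subset S}x_{ij}\sg_{ij}
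 +C\sum_{i\in S}x_i\ent_{S\setminus\{i\}}F+CF\Bigr].
$$
Integrate over $\{x_S>\varepsilon\}$ and sum over $S$. The first term
contributes at most $(b/s)\sum_{i<j}\int x_{ij}\sg_{ij}$. The second
contributes at most $C\sum_{|B|=7}\int(1-x_B)\ent_BF$, which is
$O(b/N)\,\mathcal S$ by \eqref{eq-slack}. Every such $S$ contains a pair
with $x_{ij}>\varepsilon/4$, so the third contributes at most
$Cb\mathcal M$. Together with \eqref{eq-start}--\eqref{eq-small}, this
shows that for large $N$,
$$
 \Ent F\le\frac1s\sum_{i<j}\int x_{ij}\sg_{ij}+\frac12\,\mathcal S
 +C_1\mathcal M .
$$
On the other hand,
$$
 \cE(F,\log F)=\sum_{i<j}\int x_{ij}\sg_{ij}
 +\sum_{i<j}\int x_{ij}\sr_{ij}+\mathcal S .
$$
Since $s\le1$, Lemma~\ref{lem-reverse} with $L=C_1+1$ gives
\begin{equation}\label{eq-final}
 \frac1s\,\cE(F,\log F)-\Ent F\ge\frac12\,\mathcal S+\mathcal M-C .
\end{equation}

The function $E_{ij}[\sqrt F(\sqrt F-Q_{ij}\sqrt F)]$ is at most
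$\sd_{ij}/4$, and also at most $E_{ij}F$. Use the first bound where
$x_{ij}\le\varepsilon/4$ and the second elsewhere. Then
$\cE(\sqrt F,\sqrt F)\le\frac12\mathcal S+\mathcal M$. If $F$ is skew,
\eqref{eq-skew} and \eqref{eq-poincare} show that
$\cE(\sqrt F,\sqrt F)\ge cN$. So for large $N$ the right side of
\eqref{eq-final} is at least $1$ for every skew density. Moreover $1/s$
exceeds the Poincar\'e constant $C/N$. Lemma~\ref{lem-tight}(a) now gives
$s\Ent F\le\cE(F,\log F)$ for all $F\in\cF$. This is the inequality
$\Gamma_N\ge2s/(N-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Divide the inequality of Proposition~\ref{prop-upper} by $n\log2$ and
take the lower limit. This gives
$\Gamma_N\le\Gamma_N^{\rm sym}\le2d(\rho)/(N-1)$, which settles all
assertions when $d(\rho)=0$. Let $d(\rho)>0$. Condition \eqref{eq-hyp}
holds for every $s\in(0,d(\rho))$, so Proposition~\ref{prop-lower} gives
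the limit in (i). Part (ii) follows from \eqref{eq-crude} with
$S=\{1,\dots,N\}$. The equality in (iii) is
Proposition~\ref{prop-lower} with $s=d(\rho)$, and the converse is
Proposition~\ref{prop-upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hard}]
The entropy production for the super-hard rates is
$$
 \frac2{N-1}\sum_{i<j}\int(1+Nx_{ij})\,\sd_{ij}.
$$
Hence $\Gamma_N\le\widetilde\Gamma_N\le(N+1)\Gamma_N$. By
Theorem~\ref{thm-main}(ii), it remains to give a uniform lower bound
when $d(\rho)>0$ and $N\ge6$. Use Lemma~\ref{lem-factor} with $k=3$ and
$\lambda=3/N$, followed by \eqref{eq-crude}. The sum of $x_S$ over the
triples containing $\{i,j\}$ is at most $(N-2)x_{ij}+1$, so
$$
 \Ent F\le C_\rho\sum_{i<j}\int\Bigl(x_{ij}+\frac1{N-2}+\frac3N\Bigr)\sd_{ij}
 \le\frac{5C_\rho}N\sum_{i<j}\int(1+Nx_{ij})\,\sd_{ij}.
$$
Thus $\widetilde\Gamma_N\ge2/(5C_\rho)$.
\end{proof}

\end{document}
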